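\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\nr}{\mathit{nr}}
\newcommand{\et}{\mathit{et}}
\newcommand{\lang}{\longrightarrow}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\freeprod}{\mathop{\lower.3ex\hbox{\LARGE$*$}}\limits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
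\newtheorem{remark}[theorem]{Remark}

\title{\bf\boldmath A short proof of Schmidt's theorem on pro-$p$
fundamental groups of marked arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a global field and $p\neq\mathrm{char}(k)$ an odd prime. By a
theorem of A.~Schmidt, a marked arithmetic curve with function field $k$
becomes a $K(\pi,1)$ for $p$ when finitely many suitable primes are removed,
and these primes may be taken outside any set of density zero. The pro-$p$
fundamental group then has cohomological dimension~$2$, surjective cup
product and full decomposition groups, and those at the original punctures
form a free product. We give a short proof of the whole theorem. It uses
neither mild pro-$p$-groups nor the duality theorems of Poitou--Tate and
Artin--Verdier. Class field theory provides two characters whose multiples
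span~$H^2$, and a direct induction then shows that the universal pro-$p$
covering is acyclic.
\end{abstract}

\section{Introduction}

Fix a global field $k$ and a prime number $p$. Given disjoint finite sets $S$
and $T$ of primes of $k$, let $k_S^T(p)$ be the compositum of all finite Galois
$p$-extensions of $k$ in which only primes of $S$ ramify and all primes of $T$
split completely, and put
\[
G_S^T(k)(p)=G(k_S^T(p)|k).
\]
Let $X$ be $\Spec(\mathcal O_k)$ if $k$ is a number field, and the smooth
projective curve attached to $k$ if $k$ is a function field. Then
$G_S^T(k)(p)$ is the pro-$p$ fundamental group of the curve $X\sm S$ marked
at~$T$.

For number fields these groups are hard to study when $S$ misses primes
above~$p$. Labute \cite{La} discovered, for $k=\Q$, that they can nevertheless
have cohomological dimension~$2$. Schmidt related this to \'etale cohomology
\cite{S1,S2} and arrived at the following general result
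\cite[Theorem~1.1]{S3}, of which we give a simpler proof.

\begin{theorem}[Schmidt]\label{main}
Suppose that $p$ is odd and $p\neq\mathrm{char}(k)$. Let $S$, $T$, $\M$ be
pairwise disjoint sets of primes of $k$, the first two finite and the last of
Dirichlet density zero. There is a finite set $S_0$ of primes outside
$S\cup T\cup\M$ for which $G=G_{S\cup S_0}^T(k)(p)$ has the following
properties.
\begin{itemize}
\item[\rm(i)] $\cd G=2$, and the cup product
$H^1(G,\F_p)\otimes H^1(G,\F_p)\to H^2(G,\F_p)$ is onto.
\item[\rm(ii)] For each $\p\in S\cup S_0$, the local extension
$k_{S\cup S_0}^T(p)_\p$ is the maximal $p$-extension $k_\p(p)$ of~$k_\p$.
\item[\rm(iii)] The natural map from the free pro-$p$ product
\[
\freeprod_{\p\in S(k_{S_0}^{S\cup T}(p))}G(k_\p(p)|k_\p)\lang
G\big(k_{S\cup S_0}^T(p)\,|\,k_{S_0}^{S\cup T}(p)\big)
\]
is an isomorphism.
\item[\rm(iv)] The Hochschild--Serre edge maps
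\[
H^i(G,M)\lang H^i_\et(X\sm(S\cup S_0),T,M)
\]
are bijective for all $i\geq0$ and all discrete $p$-primary torsion
$G$-modules~$M$.
\end{itemize}
\end{theorem}

Here $S(K)$ is the set of primes of $K$ above $S$, and the cohomology of a
marked curve is recalled in Section~\ref{site}.

The proof in \cite{S3} rests on a cup product criterion for a pro-$p$-group to
be mild \cite[Theorem~5.5]{S2}, which comes from Labute's work on Lie
algebras. To verify it, Schmidt computes the cohomology of marked curves,
proves a duality theorem for them, and enlarges~$T$. He then constructs a
sequence of primes with prescribed mutual splitting, in one way if
$\mu_p\not\subset k$ and in another if $\mu_p\subset k$. The group-theoretic
input has since been simplified and generalized by Forr\'e \cite{Fo},
G\"artner \cite{Ga} and Efrat \cite{Ef}, by means of strongly free sequences
in free associative algebras, and Labute and Min\'a\v c \cite{LM} have treated
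$p=2$. On the arithmetic side, Forr\'e and G\"artner \cite{FG} showed that over
$\Q$ two extra primes suffice to make a tame Galois group mild. Feuerpfeil,
Hamza and Lim \cite{FHL} reach cohomological dimension~$2$ with a bounded
number of extra primes for number fields without $\mu_p$, tame $S$ and a
particular~$T$. These papers do not give a different proof of the full
theorem.

Our proof is simpler at three points.
\begin{enumerate}
\item Mild groups are not needed. A short induction on the socle filtration of
the regular representation leads from the cup product condition straight to
the $K(\pi,1)$-property (Proposition~\ref{criterion}). It involves no
presentations, Lie algebras, monomial orders or Hilbert series.
\item Two characters suffice to verify the condition, for every global field.
They come from applying one lemma twice (Section~\ref{aux}). The cases
$\mu_p\subset k$ and $\mu_p\not\subset k$ differ by a single Frobenius
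condition. We do not need the dimension formulas, the Euler characteristic or
the duality theorem of \cite[\S\S3--4]{S3}.
\item The passage from the auxiliary curve to the given one takes one step. We
prove the free product decomposition first and deduce the
$K(\pi,1)$-property from it, whereas \cite[\S7]{S3} first carries that
property along a chain of three curves.
\end{enumerate}

Several ideas are taken from earlier work. The cup product condition is that
of Labute and Schmidt. From \cite{S3} we keep the plan of first marking the
primes of $S$, the formal Lemmas~\ref{edge} and~\ref{excision}, the
cohomological recognition of the free product, and the concluding arguments
for (i) and (ii); all of these are proved below. That two auxiliary primes can
serve all the others is the idea of \cite{FG}. Section~\ref{characters} is the
classical method of governing fields, cf.\ \cite{GM}; for a related use of
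class field theory and Chebotarev's theorem to control cup products see
\cite{Po}. The filtration in Section~\ref{critsec} is dual to the filtration
by powers of the augmentation ideal and is used in Galois cohomology
in~\cite{PV}.

We assume the formalism of \'etale cohomology, standard algebraic number
theory including class field theory and Chebotarev's theorem, and two general
facts on pro-$p$-groups that are stated in Section~\ref{proofsec}.

\section{The \'etale site of a marked curve}\label{site}

From now on $p$ is odd and different from $\mathrm{char}(k)$. Archimedean
primes split completely in $p$-extensions, so ``prime'' will mean
nonarchimedean prime. Cohomology has coefficients in $\F_p$ unless others are
shown. The cup product is written $\smile$, and for subspaces $V$, $V'$ we let
$V\smile V'$ be the span of the products of their elements.

Let $S$ and $T$ be disjoint finite sets of primes. The site of the marked
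curve $Y=(X\sm S,T)$ has as objects the \'etale $(X\sm S)$-schemes of finite
type whose residue field extensions above $T$ are trivial, and as coverings
the surjective families \cite[\S2]{S3}. We write $H^i(Y,-)$ for its cohomology
$H^i_\et(X\sm S,T,-)$. For a finite subextension $k'|k$ of $k_S^T(p)|k$, let
$Y_{k'}$ be the normalization of $X\sm S$ in $k'$, marked at $T(k')$. For an
arbitrary subextension $K|k$ put
$H^i(Y_K,-)=\varinjlim_{k'\subset K}H^i(Y_{k'},-)$. The case $K=k_S^T(p)$ is
the universal pro-$p$ covering~$\tY$.

The following formal properties hold for the same reasons as on the usual
\'etale site (cf.\ \cite[Chapter~III]{Mi}). There are cup products, and
cohomology commutes with filtered direct limits of sheaves. The group $H^1(Y)$
classifies $\F_p$-torsors, so it consists of the characters in $H^1(k)$ that
are unramified outside $S$ and locally trivial at~$T$. The same description
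over each $k'$ gives
\begin{equation}\label{h1}
H^1(\tY)=0.
\end{equation}
A discrete module $M$ under $G=G_S^T(k)(p)$ defines a sheaf on $Y$, and this
construction is exact. For $\Gamma=G(k_S^T(p)|K)$ there is the
Hochschild--Serre spectral sequence
\[
H^i\big(\Gamma,H^j(\tY,M)\big)\Longrightarrow H^{i+j}(Y_K,M).
\]
Finally, for the module $C(G,\F_p)$ of continuous functions on $G$, Shapiro's
lemma reads
\begin{equation}\label{shapiro}
H^i\big(Y,C(G,\F_p)\big)=H^i(\tY).
\end{equation}

\begin{definition}
The marked curve $Y$ has the \emph{$K(\pi,1)$-property} (for $p$) if
$H^j(\tY)=0$ for all $j>0$.
\end{definition}

\begin{lemma}\label{edge}
With $K$ and $\Gamma$ as above, let $\varepsilon_i\colon H^i(\Gamma)\to
H^i(Y_K)$ be the edge maps.
\begin{itemize}
\item[\rm(a)] $\varepsilon_1$ is bijective and $\varepsilon_2$ is injective.
\item[\rm(b)] If all $\varepsilon_i$ are bijective, then $Y$ has the
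$K(\pi,1)$-property.
\item[\rm(c)] If $Y$ has the $K(\pi,1)$-property, then $H^i(G,M)\to H^i(Y,M)$
is bijective for all $i$ and all discrete $p$-primary torsion $G$-modules~$M$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j\geq1$ and $H^i(\tY)=0$ for $0<i<j$, the spectral sequence gives an exact
sequence
\[
0\to H^j(\Gamma)\xrightarrow{\varepsilon_j}H^j(Y_K)\to H^j(\tY)^\Gamma\to
H^{j+1}(\Gamma)\xrightarrow{\varepsilon_{j+1}}H^{j+1}(Y_K).
\]
For $j=1$ this proves (a), by \eqref{h1}. It proves (b) by induction on $j$,
since a pro-$p$-group has nonzero invariants on every nonzero discrete module
killed by~$p$. In (c), the group $H^j(\tY,M)$ depends only on the abelian
group $M$, which is a filtered union of successive extensions of copies
of~$\F_p$. So it vanishes for $j>0$, and the spectral sequence degenerates.
\end{proof}

\section{Calculation of cohomology groups}

We first record what we use about local and global fields. The image in
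$H^i(k_\p)$ of a global class $x$ is called its component $x_\p$. Let
$H^1_\nr(k_\p)$ be the line of unramified characters, and put
$H^1_{/\nr}(k_\p)=H^1(k_\p)/H^1_\nr(k_\p)$. We call $\p$ \emph{tame} if
$N(\p)\equiv1\bmod p$.

\begin{itemize}
\item[(L)] We have $H^i(k_\p)=0$ for $i\geq3$, and also for $i=2$ if
$\mu_p\not\subset k_\p$. If $\mu_p\subset k_\p$, then $H^2(k_\p)\cong\F_p$ and
the cup product is a perfect pairing on $H^1(k_\p)$. If $\p$ is tame, then
$\mu_p\subset k_\p$ and $H^1_\nr(k_\p)$ is its own orthogonal complement. See
\cite[Chapter~VII, \S\S1--2]{NSW}.
\item[(G)] We have $H^i(k)=0$ for $i\geq3$ \cite[II, \S4]{Se}. The map
$H^2(k)\to\bigoplus_\p H^2(k_\p)$ is bijective if $\mu_p\not\subset k$. If
$\mu_p\subset k$, it becomes bijective when any one summand is omitted.
\end{itemize}
The assertion on $H^2(k)$ comes from the Brauer--Hasse--Noether sequence
\[
0\lang H^2(k',\mu_p)\lang\bigoplus\nolimits_{\mathfrak P}
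H^2(k'_{\mathfrak P},\mu_p)\xrightarrow{\ \sum\mathrm{inv}\ }\F_p\lang0
\]
for $k'=k(\mu_p)$. One tensors it with $\Hom(\mu_p,\F_p)$ and takes invariants
under $G(k'|k)$, a group of order prime to~$p$.

Let $Y=(X\sm S,T)$. For $\p\notin S$ put $Q^0_\p=0$ and, for $i\geq1$,
\[
Q^i_\p=\begin{cases}
H^1_{/\nr}(k_\p)&\text{if $i=1$ and $\p\notin T$,}\\
H^i(k_\p)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{excision}
Let $Z$ be a finite set of primes outside $S$, and put
$Y\sm Z=(X\sm(S\cup Z),T\sm Z)$. Restriction and passage to components fit
into a natural exact sequence
\[
\cdots\lang H^i(Y)\lang H^i(Y\sm Z)\lang\bigoplus_{\p\in Z}Q^i_\p\lang
H^{i+1}(Y)\lang\cdots.
\]
\end{lemma}

\begin{proof}
This will be the sequence for cohomology with supports in $Z$, once we
identify $H^{i+1}_\p(Y)$ with $Q^i_\p$. Let $(U,u)$ run through the \'etale
neighbourhoods of $\p$ which have trivial residue field extension at $u$ and
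no other point above $T\cup\{\p\}$. They belong to the marked site, and their
limit is the henselization of $X$ at~$\p$. We have $H^*_\p(Y)=H^*_u(U)$ by
excision; the usual proof \cite[III, 1.27]{Mi} applies because $U$ and
$Y\sm\{\p\}$ cover $Y$ in the marked site. The curves $U\sm\{u\}$ are
unmarked, so the limit of their cohomology groups is $H^*(k_\p)$. We get an
exact sequence
\[
\cdots\lang H^i_\p(Y)\lang\varinjlim H^i(U)\lang H^i(k_\p)\lang
H^{i+1}_\p(Y)\lang\cdots.
\]
In degree $0$ the limit is $\F_p$. If $\p\notin T$, then $U$ is unmarked and
the limit is the cohomology of the finite residue field, that is,
$H^1_\nr(k_\p)$ for $i=1$ and zero for $i\geq2$. If $\p\in T$, then every
covering of $U$ has a member containing another neighbourhood of the above
kind. As classes of positive degree are locally trivial, the limit is then
zero for $i\geq1$. In all cases the limit injects into $H^i(k_\p)$ with
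cokernel~$Q^i_\p$.
\end{proof}

Consider the localization map
\[
\rho_S^T\colon H^1(k)\lang\bigoplus_{\p\in T}H^1(k_\p)\ \oplus
\bigoplus_{\p\notin S\cup T}H^1_{/\nr}(k_\p).
\]
Its kernel is $H^1(Y)$. If it is onto, it remains so when $S$ is enlarged.

\begin{proposition}\label{h2}
Suppose that $S\neq\varnothing$.
\begin{itemize}
\item[\rm(a)] $H^i(Y)=0$ for $i\geq3$.
\item[\rm(b)] If $\rho_S^T$ is onto, then
$H^2(Y)\to\bigoplus_{\p\in S}H^2(k_\p)$ is injective. If moreover
$\mu_p\subset k$, it remains injective when any one summand is omitted.
\end{itemize}
\end{proposition}

\begin{proof}
In the limit over all $Z$, Lemma~\ref{excision} gives the exact sequence
\[
H^1(k)\xrightarrow{\rho_S^T}\bigoplus_{\p\notin S}Q^1_\p\to H^2(Y)\to
H^2(k)\xrightarrow{\,r\,}\bigoplus_{\p\notin S}H^2(k_\p)\to H^3(Y)\to
H^3(k)\to\cdots.
\]
The map $r$ is onto by (G), and $k$ and the $k_\p$ have no cohomology in
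degrees $\geq3$. This gives (a). If $\rho_S^T$ is onto, then $H^2(Y)=\ker r$,
and (b) follows from~(G).
\end{proof}

\section{\boldmath A criterion for the $K(\pi,1)$-property}\label{critsec}

\begin{proposition}\label{criterion}
Let $Y=(X\sm S,T)$ with $S\neq\varnothing$. Suppose that a subspace
$V\subset H^1(Y)$ satisfies
\[
V\smile V=0\qquad\text{and}\qquad V\smile H^1(Y)=H^2(Y).
\]
Then $Y$ has the $K(\pi,1)$-property.
\end{proposition}

\begin{proof}
Put $G=G_S^T(k)(p)$ and $A=C(G,\F_p)$. By \eqref{shapiro} we must show that
$H^i(Y,A)=0$ for $i>0$, and for $i=1$ this is \eqref{h1}. Define submodules
$0=A_0\subset A_1\subset\cdots$ of $A$ by
\[
B_n:=A_{n+1}/A_n=(A/A_n)^G.
\]
Their union is $A$, because $G$ is a pro-$p$-group. Since $G$ acts trivially
on $B_n$, we have $H^i(Y,B_n)=H^i(Y)\otimes B_n$. By Proposition~\ref{h2}(a)
this settles the degrees $i\geq3$.

Let $\partial_n\colon H^1(Y,B_n)\to H^2(Y,A_n)$ be the connecting map of
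$0\to A_n\to A_{n+1}\to B_n\to0$. We prove by induction that
\begin{equation*}
\partial_n(V\otimes B_n)=H^2(Y,A_n).\tag{$*_n$}
\end{equation*}
This suffices: $(*_n)$ implies that $H^2(Y,A_n)\to H^2(Y,A_{n+1})$ is zero,
and $H^2(Y,A)$ is the direct limit of these groups.

The assertion $(*_0)$ is trivial. Assume $(*_n)$, and write $d$ for the
connecting maps of
\[
0\lang B_n\lang A_{n+2}/A_n\lang B_{n+1}\lang0.
\]
A class in $\ker\partial_n$ lifts to $H^1(Y,A_{n+1})$. Its image in
$H^1(Y,A/A_n)$ therefore comes from $H^1(Y,A)=0$, so the class is the
coboundary of an element of $H^0(Y,A/A_{n+1})=B_{n+1}$. Thus
$\ker\partial_n\subset dB_{n+1}$, and $(*_n)$ yields
\[
H^1(Y,B_n)=V\otimes B_n+dB_{n+1}.
\]
Now multiply by $V$. The two hypotheses and the rule
$d(v\otimes b)=-v\smile db$ give
\[
H^2(Y,B_n)=V\smile H^1(Y,B_n)=V\smile dB_{n+1}=d(V\otimes B_{n+1}).
\]
On $H^1(Y,B_{n+1})$ we have $d=\pr\circ\,\partial_{n+1}$, where
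$\pr\colon H^2(Y,A_{n+1})\to H^2(Y,B_n)$ is the natural map. So $\pr$ maps
$\partial_{n+1}(V\otimes B_{n+1})$ onto $H^2(Y,B_n)$. But $\pr$ is injective,
because $H^2(Y,A_n)\to H^2(Y,A_{n+1})$ is zero. This proves~$(*_{n+1})$.
\end{proof}

\begin{remark}
The induction works equally for the cohomology of any pro-$p$-group~$G$. It
shows that the maps $\pr$ are onto, so that $H^3(G)=H^3(G,A_1)$ injects into
$H^3(G,A)=0$. This reproves the bound $\cd G\leq2$ in the criterion of Labute
and Schmidt.
\end{remark}

\section{Characters with prescribed local components}\label{characters}

A character is a continuous homomorphism to $\F_p$. Let $U_\p$ be the unit
group of~$k_\p$. Class field theory identifies $H^1(k_\p)$, $H^1_{/\nr}(k_\p)$
and $H^1(k)$, compatibly with localization, with the groups of characters of
$k_\p^\times$, of $U_\p$ and of the id\`ele class group.

Let $W$ be a finite nonempty set of primes with $\Pic(X\sm W)=0$. Every finite
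set of primes is contained in such a set. Let $E_W$ be the finitely generated
group of $W$-units. The id\`ele class group is the quotient by $E_W$ of the
group of id\`eles which are units at all $\p\notin W$. Hence:
\begin{itemize}
\item[(C)] Let $\chi_\p$ be a character of $k_\p^\times$ for $\p\in W$ and of
$U_\p$ for $\p\notin W$, with almost all $\chi_\p$ zero. If $\sum_\p\chi_\p$
vanishes on $E_W$, then some $\chi\in H^1(k)$ induces all the~$\chi_\p$.
\end{itemize}
We fix a set $\M$ of Dirichlet density zero. The next lemma says that one
extra prime can always cancel the obstruction in~(C).

\begin{lemma}\label{cheb}
For every homomorphism $\lambda\colon E_W\to\F_p$ there are infinitely many
tame primes $\q\notin W\cup\M$ such that $\lambda$ is the restriction of a
nonzero character of~$U_\q$. If $\mu_p\not\subset k$, one may also require
$\q$ to be unramified, with prescribed Frobenius, in a given finite abelian
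$p$-extension $L|k$.
\end{lemma}

\begin{proof}
Put $k'=k(\mu_p)$ and $F=k'(\sqrt[p]{E_W})$. As $[k':k]$ is prime to $p$, an
element of $E_W$ which is a $p$-th power in $k'$ is one in $k$, and so
in~$E_W$. Kummer theory gives $G(F|k')=\Hom(E_W,\mu_p)$. Choose an isomorphism
$\mu_p\cong\F_p$ and let $\sigma\in G(F|k')\subset G(F|k)$ correspond
to~$\lambda$. By Chebotarev's theorem, the primes $\q\notin W$, $\q\nmid p$,
having a prolongation $\mathfrak Q$ to $F$ with Frobenius $\sigma$ form a set
of positive Dirichlet density. Infinitely many of them lie outside~$\M$. They
split completely in $k'$, so they are tame, and
\[
\sigma(\sqrt[p]{e})/\sqrt[p]{e}\equiv e^{(N(\q)-1)/p}\bmod\mathfrak Q
\qquad(e\in E_W).
\]
Thus $\lambda$ is the restriction of the $p$-th power residue symbol
on~$U_\q$.

If $\mu_p\not\subset k$, some element of $G(k'|k)$ acts on $G(F|k')$ by a
scalar different from~$1$. Then $G(F|k')$ is the commutator subgroup of
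$G(F|k)$. Hence $F\cap L=k'\cap L=k$, and we may apply Chebotarev's theorem to
$G(FL|k)=G(F|k)\times G(L|k)$ instead.
\end{proof}

\begin{lemma}\label{block}
Let $\Sigma$ be a finite set of primes. There are a finite set $R$ of tame
primes and a tame prime $\q\notin R$, all outside $\Sigma\cup\M$, with the
following properties.
\begin{itemize}
\item[\rm(a)] $\rho_R^\Sigma$ is onto and has nonzero kernel.
\item[\rm(b)] Some $\eta\in H^1(k)$ is ramified at $\q$ and nowhere else, and
satisfies $\eta_\p=0$ for $\p\in\Sigma$ and $\eta_\p\neq0$ for $\p\in R$.
\end{itemize}
If $\mu_p\not\subset k$, the Frobenius of $\q$ in a given finite abelian
$p$-extension of $k$ may be prescribed.
\end{lemma}

\begin{proof}
Choose $W\supset\Sigma$ as above. Let $\lambda_1,\dots,\lambda_m$ be a basis
of $\Hom(E_W,\F_p)$, and put $\lambda_0=0$. Lemma~\ref{cheb} attaches distinct
primes $\p_0,\dots,\p_m$ to these homomorphisms, and we take
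$R=\{\p_0,\dots,\p_m\}$.

An element of the target of $\rho_R^\Sigma$ is a family of characters
$\chi_\p$, $\p\notin R$. For $\p\in W\sm\Sigma$, extend $\chi_\p$ from $U_\p$
to~$k_\p^\times$. The restriction of $\sum_{\p\notin R}\chi_\p$ to $E_W$ is a
linear combination of the~$\lambda_j$, so it is cancelled by suitable
characters of $U_{\p_1},\dots,U_{\p_m}$. By (C), the family lies in the image
of~$\rho_R^\Sigma$. Since $\lambda_0=0$, (C) also gives a character which is
trivial at $W$ and ramified exactly at~$\p_0$. This proves~(a).

For (b), let $\eta_\p=0$ for $\p\in W$, and let $\eta_\p$ be the valuation
modulo $p$ for $\p\in R$. Apply Lemma~\ref{cheb} to the set $W\cup R$ and the
homomorphism $-\sum_{\p\in R}\eta_\p$ on $E_{W\cup R}$, imposing the Frobenius
condition if there is one. We get a prime $\q$ and a nonzero character
$\eta_\q$ of~$U_\q$. With the zero character on all remaining $U_\p$, (C) for
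the set $W\cup R$ gives~$\eta$.
\end{proof}

\section{An auxiliary curve}\label{aux}

\begin{theorem}\label{auxthm}
Let $\Sigma$ be a finite set of primes. There is a finite nonempty set $S_0$
of tame primes outside $\Sigma\cup\M$ such that, for
$Y_0=(X\sm S_0,\Sigma)$,
\begin{itemize}
\item[\rm(a)] $\rho_{S_0}^\Sigma$ is onto,
\item[\rm(b)] all primes of $S_0$ ramify in $k_{S_0}^\Sigma(p)$,
\item[\rm(c)] $H^1(Y_0)\smile H^1(Y_0)=H^2(Y_0)$,
\item[\rm(d)] $Y_0$ has the $K(\pi,1)$-property.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{block} to $\Sigma$, obtaining $R_1$, $\q_1$, $\eta_1$, and
put $Z_1=R_1\cup\{\q_1\}$. Choose $\psi\neq0$ in the kernel of
$\rho_{R_1}^\Sigma$. The characters $\eta_1$ and $\psi$ are linearly
independent, since only the first ramifies at~$\q_1$.

Apply the lemma again to $\Sigma\cup Z_1$, obtaining $R_2$, $\q_2$, $\eta_2$,
and put $Z_2=R_2\cup\{\q_2\}$. If $\mu_p\not\subset k$, prescribe the
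Frobenius of $\q_2$ in the extension cut out by $\eta_1$ and $\psi$ in such a
way that
\begin{equation}\label{extra}
(\eta_1)_{\q_2}=0,\qquad\psi_{\q_2}\neq0.
\end{equation}

Let $S_0=Z_1\cup Z_2$. Then $\eta_1,\eta_2,\psi\in H^1(Y_0)$, and (a) holds
because $R_1\subset S_0$. The maps
\[
f_1\colon H^1(Y_0)\lang\bigoplus_{\p\in Z_1}H^1(k_\p),\qquad
f_2\colon H^1(Y_0)\lang\bigoplus_{\p\in Z_2}H^1_{/\nr}(k_\p)
\]
are onto: extend a given family by zero and take a preimage under
$\rho_{R_2}^{\Sigma\cup Z_1}$ or $\rho_{R_1}^\Sigma$, respectively. In
particular (b) holds.

For (c) and (d) it is enough to check that $V=\F_p\eta_1+\F_p\eta_2$ satisfies
the hypotheses of Proposition~\ref{criterion}. Put $Z_2'=R_2$ if
$\mu_p\subset k$, and $Z_2'=Z_2$ otherwise. Thus \eqref{extra} holds whenever
$\q_2\in Z_2'$. By Proposition~\ref{h2}(b) we have an inclusion
\[
H^2(Y_0)\subset\bigoplus_{\p\in Z_1}H^2(k_\p)\ \oplus
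\bigoplus_{\p\in Z_2'}H^2(k_\p)=:C_1\oplus C_2,
\]
and we compute components using (L).

\smallskip
\emph{Proof that $V\smile V=0$.} We have $\eta_i\smile\eta_i=0$ since $p$ is
odd. The product $\eta_1\smile\eta_2$ vanishes at $Z_1$ because $\eta_2$ does,
and at $R_2$ because both factors are unramified there. If $\q_2\in Z_2'$, it
vanishes at $\q_2$ by \eqref{extra}. So it is zero.

\smallskip
\emph{Proof that $V\smile H^1(Y_0)=H^2(Y_0)$.} Since $\eta_2$ vanishes at
$Z_1$, the space $\eta_2\smile H^1(Y_0)$ lies in~$C_2$. Its elements take
arbitrary components at $R_2$, because $\eta_2$ is unramified and nonzero
there and $f_2$ is onto. If $\q_2\in Z_2'$, its element $\eta_2\smile\psi$ is
zero at $R_2$, where both factors are unramified, and nonzero at $\q_2$, where
$\eta_2$ is ramified and $\psi$ is unramified and nonzero. Hence
$\eta_2\smile H^1(Y_0)=C_2$. Finally, $\eta_1\smile H^1(Y_0)$ projects onto
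$C_1$, because $\eta_1$ is nonzero at every prime of $Z_1$ and $f_1$ is onto.
Therefore $V\smile H^1(Y_0)$ is all of $C_1\oplus C_2$, and so equals
$H^2(Y_0)$.
\end{proof}

\begin{remark}
Let $W$ be the set used in the first application of Lemma~\ref{block}, and let
$m=\dim_{\F_p}E_W/E_W^p$. Then $\#Z_1=m+2$. Using $W\cup Z_1$ in the second
application gives $\#Z_2=2m+4$, so that $\#S_0=3m+6$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We use two general facts on pro-$p$-groups.
\begin{itemize}
\item[(P1)] A homomorphism of pro-$p$-groups is an isomorphism if it induces a
bijection on $H^1$ and an injection on $H^2$ \cite[1.6.15]{NSW}.
\item[(P2)] If $P$ is the free pro-$p$ product of a bundle $(G_t)$ of
pro-$p$-groups over a profinite space, then for $i\geq1$ restriction
identifies $H^i(P)$ with the group of continuous families in
$\prod_tH^i(G_t)$ \cite[4.3.14]{NSW}.
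\end{itemize}
We also recall two properties of the local group $D_\p=G(k_\p(p)|k_\p)$, see
\cite[Chapter~VII, \S5]{NSW}. Inflation $H^i(D_\p)\to H^i(k_\p)$ is bijective
for all~$i$. If $\p$ is tame, then
$D_\p=\langle\tau\rangle\rtimes\langle\sigma\rangle\cong\Z_p\rtimes\Z_p$,
where $\langle\tau\rangle$ is the inertia group and
$\sigma\tau\sigma^{-1}=\tau^{N(\p)}$.

Let $S_0$ be given by Theorem~\ref{auxthm} for $\Sigma=S\cup T$, and put
\begin{align*}
Y_0&=(X\sm S_0,S\cup T),& K&=k_{S_0}^{S\cup T}(p),\\
Y&=Y_0\sm S=(X\sm(S\cup S_0),T),& \Omega&=k_{S\cup S_0}^T(p).
\end{align*}
Then $K\subset\Omega$ and $G=G(\Omega|k)$. Let $\Gamma=G(\Omega|K)$.

\medskip\noindent
\emph{Proof of {\rm(iii)} and {\rm(iv)}.} Apply Lemma~\ref{excision} to
$(Y_0)_{k'}$ and its set $S(k')$ of marked points, and pass to the limit over
the finite subextensions $k'|k$ of $K|k$. By Theorem~\ref{auxthm}(d),
$(Y_0)_K$ has no cohomology in positive degrees. Hence passage to components
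is an isomorphism
\begin{equation}\label{limit}
H^i(Y_K)\xrightarrow{\ \sim\ }\varinjlim_{k'\subset K}\,
\bigoplus_{\p\in S(k')}H^i(k'_\p)\qquad(i\geq1).
\end{equation}
The primes of $S$ split completely in~$K$. So $S(K)$ is a finite disjoint
union of copies of the profinite space $G(K|k)$, and over each copy the groups
$D_\p$ form a constant bundle. Let $P$ be the free product of this bundle over
$S(K)$, and let $\varphi\colon P\to\Gamma$ be the map in (iii). As usual,
$\varphi$ is defined by a continuous choice of prolongations to $\Omega$, for
instance through a continuous section of $G\to G(K|k)$; the argument applies
to any such choice.

The right side of \eqref{limit} is the group of locally constant families of
local classes on $S(K)$. By (P2) it is $H^i(P)$. Comparing components, we see
that $\varphi^*$ is the composite
\[
H^i(\Gamma)\xrightarrow{\ \varepsilon_i\ }H^i(Y_K)\xrightarrow{\ \sim\ }H^i(P)
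\qquad(i\geq1).
\]
By Lemma~\ref{edge}(a) and (P1), $\varphi$ is an isomorphism. This is (iii).
It follows that all $\varepsilon_i$ are bijective, and (iv) follows from
Lemma~\ref{edge}(b) and~(c).

\medskip\noindent
\emph{Proof of {\rm(ii)}.} We must show that $D_\p\to G$ is injective for
$\p\in S\cup S_0$. For $\p\in S$ this follows from (iii), because the factors
of a free product embed into it.

By (iv) and Proposition~\ref{h2}(a) we have $H^3(G)=0$. Thus $\cd G\leq2$, and
$G$ is torsion-free. Let $\p\in S_0$. This prime is tame, and by
Theorem~\ref{auxthm}(b) the image of $\tau$ in $G$ is nontrivial. Hence
$\langle\tau\rangle\cong\Z_p$ injects into~$G$. The kernel of $D_\p\to G$ and
$\langle\tau\rangle$ are then normal subgroups with trivial intersection, so
they commute. But $\langle\tau\rangle$ is its own centralizer in $D_\p$, since
$N(\p)^a\neq1$ for $0\neq a\in\Z_p$. Therefore the kernel is trivial.

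\medskip\noindent
\emph{Proof of {\rm(i)}.} We have seen that $\cd G\leq2$. For $\p$ in the
nonempty set $S_0$, the group $G$ contains $D_\p$, and $H^2(D_\p)\neq0$ by
(L). So $\cd G=2$.

Let $x\in H^2(G)=H^2(Y)$. By (L), each component $x_\p$, $\p\in S$, is the
product of two local characters. By Theorem~\ref{auxthm}(a), the map
$H^1(Y)\to\bigoplus_{\p\in S}H^1(k_\p)$ is onto. So there are
$\alpha,\beta\in H^1(Y)=H^1(G)$ such that $x-\alpha\smile\beta$ vanishes at
every prime of~$S$. By Lemma~\ref{excision} this difference comes from
$H^2(Y_0)$, and by Theorem~\ref{auxthm}(c) it is a sum of cup products of
characters. Hence so is~$x$.\qed

\end{document}
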